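\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{tikz}

\DeclareMathOperator{\tw}{tw}
\newcommand{\NP}{{\sf NP}}
\newcommand{\col}{{\sc Colouring}}
\newcommand{\HH}{\mathbb{H}}

\title{Colouring Graphs Without a Subdivided H-Graph: A Short Proof via Treewidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Colouring Graphs Without a Subdivided H-Graph: A Short Proof}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{colouring, forbidden subgraph, complexity dichotomy, treewidth}

\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Eagling-Vose, Jooken, Lucke, Martin and Paulusma determined the complexity of \col{} on $H$-subgraph-free graphs for every subdivision $H$ of the star $K_{1,4}$ or of the ``H''-graph. The problem is polynomial-time solvable if some leaf of $H$ is adjacent to a vertex of degree at least~$3$, and it is \NP-complete otherwise. We give a short proof of this classification. We show that, in all the polynomial cases, a $3$-edge-connected $H$-subgraph-free graph is subcubic or has bounded treewidth. Hence one algorithm covers both families, and its only preprocessing is to delete edge cuts of size at most~$2$. The structural results follow from a greedy construction of a path and from Menger's Theorem.
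\end{abstract}

\section{Introduction}\label{sec:intro}

An {\it $r$-colouring} of a graph assigns one of $r$ colours to each vertex so that the two ends of every edge get different colours. The \col{} problem asks whether a given graph has an $r$-colouring for a given integer~$r$. Its restriction to $r=3$, called $3$-\col, is already \NP-complete~\cite{Lo73}.

A graph is {\it $H$-subgraph-free} if none of its subgraphs, induced or not, is isomorphic to~$H$. When $H$ is forbidden only as an induced subgraph, the complexity of \col{} is known for every~$H$~\cite{KKTW01}. For $H$-subgraph-free graphs no such classification is known, even if $H$ is connected. The general framework of~\cite{JMOPPSV25} does not supply one, because it needs hardness on {\it subcubic} graphs (those of maximum degree at most~$3$), where \col{} is easy.

\medskip
\noindent
{\bf Known Results.}
Let $H$ be connected. Then $3$-\col{} is \NP-complete on $H$-subgraph-free graphs if $H$ has a cycle~\cite{EHK98}, a vertex of degree at least~$5$~\cite{GJS76}, or two vertices of degree~$4$~\cite{GPR15}. If $H$ is a path or a subdivided claw, then $H$-subgraph-free graphs have bounded treewidth and \col{} is polynomial-time solvable; see~\cite{JMOPPSV25}.

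The next trees to consider form two families. Let $m\geq 1$ and $1\leq a\leq b\leq c\leq d$. The {\it subdivided star} $S_{a,b,c,d}$, also called a subdivided $\HH_0$, consists of four paths of lengths $a,b,c,d$ that share one end. A {\it subdivided ``H''-graph} $\HH_m^{a,b,c,d}$, also called a subdivided~$\HH_1$, consists of a path of length~$m$ and four pendant paths of lengths $a,b,c,d$, two at each of its ends. It will not matter which lengths go to which end.

Golovach, Paulusma and Ries~\cite{GPR15} proved hardness for both families when $a\geq 2$, and gave polynomial-time algorithms for trees of maximum degree at most~$4$ on at most seven vertices. Johnson et al.~\cite{JMPPSV23} gave a polynomial-time algorithm for $S_{1,1,c,d}$-subgraph-free graphs. Eagling-Vose et al.~\cite{EJLMP26} then settled all cases with $a=1$, which completed the following two dichotomies.

\begin{theorem}[\cite{EJLMP26}]\label{t-mainh}
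Let $m\geq 1$ and $1\leq a\leq b\leq c\leq d$. On $\HH_m^{a,b,c,d}$-subgraph-free graphs, \col{} has a polynomial-time algorithm if $a=1$, whereas $3$-\col{} is \NP-complete if $a\geq 2$.
\end{theorem}

\begin{theorem}[\cite{EJLMP26}]\label{t-mainstar}
Let $1\leq a\leq b\leq c\leq d$. On $S_{a,b,c,d}$-subgraph-free graphs, \col{} has a polynomial-time algorithm if $a=1$, whereas $3$-\col{} is \NP-complete if $a\geq 2$.
\end{theorem}

\noindent
{\bf Our Focus.}
The proof in~\cite{EJLMP26}, the only one we know of, reduces the input to graphs that are subcubic or have bounded {\it treedepth}. To get there it removes three kinds of substructure (protected fans, $T$-type subgraphs and $L$-type subgraphs). This may add edges or identify vertices, so each operation must be shown not to create a copy of~$H$. The treedepth is then bounded by a long analysis of the ``jumps'' between the vertices of a path, which builds on a Ramsey-type theorem~\cite{GRS82} and on the structure theorem of~\cite{JMPPSV23}. We show that none of this is needed if one aims for bounded {\it treewidth} instead.

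\medskip
\noindent
{\bf Our Results.}
We derive Theorems~\ref{t-mainh} and~\ref{t-mainstar} from two structural theorems, which hold without excluding any further substructure.

\begin{theorem}\label{t-H}
Let $m,k\geq 1$. Every $\HH_m^{1,k,k,k}$-subgraph-free graph of minimum degree at least~$3$ has treewidth at most $3m+10k+1$.
\end{theorem}

\begin{theorem}\label{t-S}
Let $k\geq 1$. Every $3$-edge-connected $S_{1,k,k,k}$-subgraph-free graph is subcubic or has treewidth at most $7\cdot 25^k+1$.
\end{theorem}

\noindent
Edge cuts of size at most~$2$ have no effect on colourability with three or more colours, and deleting them cannot create a copy of~$H$. So both algorithms follow at once.

\medskip
\noindent
{\bf Methodology.}
In a graph of large treewidth we grow a path one vertex at a time. At each step we delete three neighbours of the current vertex and move towards a component of largest treewidth. One of the three neighbours continues the path, and the other two are never visited afterwards. The path is finally led into a long cycle. Each vertex of the path now has a spare neighbour, which can serve as the short leg of $\HH_m^{1,k,k,k}$. This proves Theorem~\ref{t-H}.

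The same construction gives a subdivided claw with very long legs. For Theorem~\ref{t-S} we move its centre to a vertex of degree at least~$4$. To do so we apply Menger's Theorem inside a union of six paths. This subgraph has bounded degree, so most of its vertices are far from the new centre, and the new legs are automatically long.

Several ingredients come from earlier work. The greedy construction adapts the path argument of Gy\'arf\'as~\cite{Gy87}, deleting three neighbours instead of a whole neighbourhood. From~\cite{EJLMP26} we take the use of minimum degree~$3$, the plan of finding three long legs at a vertex of degree at least~$4$, and the exchange in Lemma~\ref{l-swap}. Johnson et al.~\cite{JMPPSV23} pointed to the need for $3$-edge-connectivity, and Step~1 of Lemma~\ref{l-move} is a three-path version of an argument they use for two paths. Theorem~\ref{t-H} is also related to the theorem of Lozin and Razgon~\cite{LR22} on induced subdivided claws and their line graphs in graphs of large treewidth, which we do not use.

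\medskip
\noindent
{\bf Paper Organisation.}
Section~\ref{sec-prelim} lists the standard facts we rely on, and Section~\ref{sec-tail} contains the greedy construction. Theorems~\ref{t-H} and~\ref{t-S} are proved in Sections~\ref{sec-H} and~\ref{sec-S}. In Section~\ref{sec-alg} we deduce Theorems~\ref{t-mainh} and~\ref{t-mainstar}, including their hardness parts. Section~\ref{sec-conc} has some closing remarks.

\section{Preliminaries}\label{sec-prelim}

Graphs are finite and simple. The {\it length} of a path or cycle is its number of edges. For vertices $u,v$ of a path~$P$, we write $P[u:v]$ for the subpath between them. The tree $S_{t,t,t}$ consists of three paths of length~$t$, its {\it legs}, that share one end, its {\it centre}. A graph is {\it $3$-edge-connected} if it has at least two vertices and every partition of its vertex set into two non-empty parts is crossed by at least three edges. Such a graph has minimum degree at least~$3$.

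We write $\tw(G)$ for the treewidth of~$G$. It equals the largest treewidth of a component of~$G$, and deleting $j$ vertices lowers it by at most~$j$. We use three textbook theorems.

\begin{theorem}[Menger; see~{\cite[Section~3.3]{Di17}}]\label{t-menger}
Let $x$ be a vertex of a graph $G$.
\begin{enumerate}[(i)]
\item If $G$ is $3$-edge-connected, then $x$ is joined to any other vertex by three edge-disjoint paths.
\item Let $F\subseteq V(G)\setminus\{x\}$. Suppose that for every $Z\subseteq V(G)\setminus\{x\}$ with $|Z|\leq 2$, the graph $G-Z$ has a path from $x$ to $F\setminus Z$. Then $G$ has three paths from $x$ to $F$ that pairwise meet only in~$x$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Brooks~\cite{Br41}]\label{t-brooks}
Every connected subcubic graph other than $K_4$ is $3$-colourable.
\end{theorem}

\begin{theorem}[\cite{AP89,Bo96}]\label{t-tw}
For every fixed $t$, \col{} is polynomial-time solvable on graphs of treewidth at most~$t$.
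\end{theorem}

\noindent
We also need two known lemmas, whose short proofs we include.

\begin{lemma}[Birmel\'e~\cite{Bi03}]\label{l-cycle}
Let $\ell\geq 3$. If $\tw(G)\geq \ell-1$, then $G$ has a cycle of length at least~$\ell$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Suppose that every cycle has length at most $\ell-1$, and take a depth-first search tree of~$G$. Every edge of $G$ joins a vertex to an ancestor at most $\ell-2$ levels above it. Give each vertex the bag consisting of itself and its ancestors at most $\ell-2$ levels above it. This is a tree decomposition of width at most $\ell-2$, a contradiction.
\end{proof}

\begin{lemma}[cf.~\cite{EJLMP26}]\label{l-swap}
Let $k\geq 1$, let $P=(p_0,\ldots,p_{2k})$ be a path in $G$, and let $w\neq p_1$ be a neighbour of~$p_0$. Then $G[V(P)\cup\{w\}]$ contains two paths, of lengths $1$ and~$k$, that start at $p_0$ and are otherwise disjoint.
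\end{lemma}

\begin{proof}
If $w\notin\{p_2,\ldots,p_k\}$, take $(p_0,w)$ and $(p_0,\ldots,p_k)$. If $w=p_j$ with $2\leq j\leq k$, take $(p_0,p_1)$ and $(p_0,p_j,p_{j+1},\ldots,p_{j+k-1})$.
\end{proof}

\section{Cycles with Tails}\label{sec-tail}

Both structural theorems start from the following lemma.

\begin{lemma}\label{l-tail}
Let $n\geq 1$ and $\ell\geq 3$, and let $G$ be a graph of minimum degree at least~$3$ with $\tw(G)\geq 3n+2\ell$. Then $G$ has a cycle $C$ of length at least~$\ell$ and a path $(p_0,\ldots,p_n)$ that meets $C$ exactly in~$p_0$, such that each $p_i$ with $1\leq i\leq n$ has at least two neighbours outside $V(C)\cup\{p_1,\ldots,p_{i-1}\}$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. We build the path backwards, towards the cycle.

\smallskip
\noindent
{\bf Step 1: growing the path.}
We choose vertices $v_0,\ldots,v_n$ and connected induced subgraphs $D_0\supseteq\cdots\supseteq D_n$ such that, for every~$i$,
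\[
v_i\notin V(D_i),\qquad v_i \text{ has a neighbour in } D_i,\qquad \tw(D_i)\geq \tw(G)-3i-1.
\]
Let $v_0$ be any vertex, and let $D_0$ be a component of $G-v_0$ of largest treewidth. Given $v_i$ and $D_i$ with $i<n$, let $X_i$ be a set of three neighbours of $v_i$ in~$G$, at least one of which is in~$D_i$. Let $D_{i+1}$ be a component of $D_i-X_i$ of largest treewidth, so $\tw(D_{i+1})\geq\tw(D_i)-3$. As $D_i$ is connected and meets~$X_i$, some vertex of $X_i\cap V(D_i)$ has a neighbour in~$D_{i+1}$. Let $v_{i+1}$ be such a vertex.

\smallskip
\noindent
{\bf Step 2: reaching a cycle.}
Since $\tw(D_n)\geq 2\ell-1$, Lemma~\ref{l-cycle} gives a cycle $C$ in $D_n$ of length at least~$2\ell$. Let $(v_n,\ldots,v_s)$ be a shortest path from $v_n$ to $C$ in $G[V(D_n)\cup\{v_n\}]$, and note that $s\geq n+1$. For $0\leq i<s$, put
\[
Y_i=V(C)\cup\{v_{i+1},\ldots,v_s\}.
\]
For $i\leq n$ we have $Y_i\subseteq V(D_i)$ and $v_i\notin V(D_i)$. Hence $(v_0,\ldots,v_s)$ is a path that meets $C$ only in~$v_s$.

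We claim that each $v_i$ with $i\leq s-2$ has two neighbours outside~$Y_i$. If $i<n$, then $Y_i\subseteq V(D_{i+1})\cup\{v_{i+1}\}$, so the two vertices of $X_i\setminus\{v_{i+1}\}$ will do. If $n\leq i\leq s-2$, then $v_{i+1}$ is the only neighbour of $v_i$ in~$Y_i$, because we took a shortest path. As $v_i$ has degree at least~$3$, the claim follows.

\smallskip
\noindent
{\bf Step 3: the vertex next to the cycle.}
If $v_{s-1}$ has only one neighbour on~$C$, then it too has two neighbours outside $Y_{s-1}=V(C)$. In this case $C$ and the vertices $p_i=v_{s-i}$ $(0\leq i\leq n)$ are as required. Otherwise, two neighbours of $v_{s-1}$ divide $C$ into two paths. The longer one forms with $v_{s-1}$ a cycle $C'$ of length at least~$\ell$, and $V(C')\subseteq V(C)\cup\{v_{s-1}\}$. Then $C'$ and the vertices $p_i=v_{s-1-i}$ $(0\leq i\leq n)$ are as required.
\end{proof}

\section{Subdivided $\HH_1$ Graphs: Structural Results}\label{sec-H}

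\begin{proof}[Proof of Theorem~\ref{t-H}]
Let $G$ have minimum degree at least~$3$ and treewidth at least $3m+10k+2$. We find a copy of $\HH_m^{1,k,k,k}$; see Figure~\ref{fig-tail}. Apply Lemma~\ref{l-tail} with $n=m+2k$ and $\ell=2k+1$. The cycle $C$ contains two paths of length~$k$ that start at $p_0$ and are otherwise disjoint.

The vertex $p_m$ has a neighbour $w\neq p_{m+1}$ outside $W=V(C)\cup\{p_1,\ldots,p_{m-1}\}$. Apply Lemma~\ref{l-swap} to $(p_m,\ldots,p_{m+2k})$ and~$w$. This gives two paths, of lengths $1$ and~$k$, that start at~$p_m$, are otherwise disjoint, and avoid~$W$. Together with $(p_0,\ldots,p_m)$, the four paths form $\HH_m^{1,k,k,k}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\draw[gray] (-1,0) circle (1);
\draw[very thick] (0,0) arc (0:130:1);
\draw[very thick] (0,0) arc (0:-130:1);
\node at (-1,0) {$C$};
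\draw[very thick] (0,0)--(5.5,0);
\draw[gray] (5.5,0)--(8,0);
\draw[very thick] (3,0)--(3,0.9);
\node[v,label=below right:$p_0$] at (0,0){};
\node[v,label=below:$p_m$] at (3,0){};
\node[v,label=below:$p_{m+k}$] at (5.5,0){};
\node[v,label=below:$p_{m+2k}$] at (8,0){};
\node[v,label=right:$w$] at (3,0.9){};
\end{tikzpicture}
\caption{The copy of $\HH_m^{1,k,k,k}$, in bold, when $w$ is not on the path.}\label{fig-tail}
\end{figure}

\section{Subdivided Stars ($\HH_0$): Structural Results}\label{sec-S}

We first show how to move the centre of a subdivided claw.

\begin{lemma}\label{l-move}
Let $t\geq 1$ and $L=5^t$. Let $G$ be a $3$-edge-connected graph that is not subcubic. If $G$ contains $S_{L,L,L}$, then $G$ contains a copy of $S_{t,t,t}$ whose centre has degree at least~$4$ in~$G$.
\end{lemma}

\begin{proof}
Let $z$ be the centre and $A_1,A_2,A_3$ the legs of a copy of $S_{L,L,L}$. We may assume that $z$ has degree exactly~$3$ in~$G$, as otherwise we are done.

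\smallskip
\noindent
{\bf Step 1: choosing the new centre.}
Choose a vertex $x$ of degree at least~$4$ and three edge-disjoint paths $P_1,P_2,P_3$ from $x$ to~$z$ so that the total length of the paths is minimum over all such choices. A choice exists by Theorem~\ref{t-menger}(i).

We claim that the paths are internally vertex-disjoint. Suppose that, say, $P_1$ and $P_2$ share an internal vertex~$y$. Then $y$ has degree at least~$4$. The walks $P_1[y:z]$, $P_2[y:z]$, and $P_1[y:x]$ followed by~$P_3$ lead from $y$ to~$z$. They are edge-disjoint and do not use the edges of $P_2[x:y]$. So they contain three edge-disjoint paths from $y$ to~$z$ of smaller total length, a contradiction.

As $z$ has degree~$3$, we may number the paths so that $P_i$ and $A_i$ use the same edge at~$z$, for $i=1,2,3$.

\smallskip
\noindent
{\bf Step 2: finding the new legs.}
Let $U$ be the subgraph formed by the vertices and edges of $P_1,P_2,P_3,A_1,A_2,A_3$. Every vertex other than $x$ and $z$ lies on at most one $P_i$ and on at most one~$A_j$, so it has degree at most~$4$ in~$U$. The degree of $x$ in $U$ is at most~$5$, and that of $z$ is~$3$. Let $F$ be the set of vertices whose distance from $x$ {\it in $U$} is at least~$t$. At most $1+5+\cdots+5^{t-1}<L$ vertices of $U$ lie outside~$F$. Hence each path $A_i-z$, having $L$ vertices, meets~$F$.

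Let $Z\subseteq V(U)\setminus\{x\}$ with $|Z|\leq 2$. We show that $U-Z$ has a connected subgraph that contains $x$ and meets~$F$.
\begin{itemize}
\item If $z\notin Z$, then some $P_i$ and some $A_j$ avoid~$Z$. Take $P_i\cup A_j$.
\item If $z\in Z$, then $Z\setminus\{z\}$ has at most one vertex, so it meets at most one $P_i$ and at most one~$A_j$. Hence there is an index $i$ for which both $P_i-z$ and $A_i-z$ avoid~$Z$. These two paths share a neighbour of~$z$. Take their union.
\end{itemize}
By Theorem~\ref{t-menger}(ii), the graph $U$ has three paths from $x$ to~$F$ that pairwise meet only in~$x$. Each has length at least~$t$ by the definition of~$F$. So they contain a copy of $S_{t,t,t}$ with centre~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-S}]
Put $L=5^{2k}$. Let $G$ be a $3$-edge-connected graph that is not subcubic and has treewidth at least $7L+2$. We find a copy of $S_{1,k,k,k}$. Lemma~\ref{l-tail}, with $n=L$ and $\ell=2L+1$, gives a cycle and a path whose union contains $S_{L,L,L}$. By Lemma~\ref{l-move}, $G$ contains a copy of $S_{2k,2k,2k}$ whose centre $x$ has degree at least~$4$.

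Let $w$ be a neighbour of $x$ in $G$ other than its three neighbours in this copy. Two of the legs avoid~$w$, and we shorten these to length~$k$. Lemma~\ref{l-swap}, applied to the third leg and~$w$, gives two further paths from~$x$, of lengths $1$ and~$k$. The four paths form $S_{1,k,k,k}$.
\end{proof}

\section{The Algorithm and the Classification}\label{sec-alg}

The only fact about colourings that we still need is the classical one behind Dirac's theorem on the edge-connectivity of critical graphs~\cite{Di53}.

\begin{lemma}\label{l-cut}
Let $r\geq 3$, and let $(A,B)$ be a partition of $V(G)$ that is crossed by at most two edges. Then $G$ is $r$-colourable if and only if $G[A]$ and $G[B]$ are.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, colour $G[A]$ and $G[B]$ with the elements of $\mathbb{Z}_r$, and add the same $s\in\mathbb{Z}_r$ to all colours on~$B$. Each crossing edge rules out one value of~$s$, so some value gives an $r$-colouring of~$G$.
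\end{proof}

\begin{theorem}\label{t-alg}
Let $m,k\geq 1$, and let $H$ be $\HH_m^{1,k,k,k}$ or $S_{1,k,k,k}$. Then \col{} is polynomial-time solvable on $H$-subgraph-free graphs.
\end{theorem}

\begin{proof}
Let $(G,r)$ be an instance. We may assume that $r\geq 3$, as the other cases are easy. If $V(G)$ has a partition into non-empty sets $A$ and $B$ that is crossed by at most two edges, replace $G$ by $G[A]$ and $G[B]$, and repeat on both. Such a partition can be found by trying all sets of at most two edges, and there are fewer than $|V(G)|$ splits in total. By Lemma~\ref{l-cut}, $G$ is $r$-colourable if and only if all the final pieces are.

Each final piece is a subgraph of~$G$, so it is $H$-subgraph-free. It is also a single vertex or $3$-edge-connected. By Theorem~\ref{t-brooks}, a subcubic piece is $r$-colourable unless it is $K_4$ and $r=3$. By Theorem~\ref{t-H} or Theorem~\ref{t-S}, every other piece has treewidth at most a constant that depends only on~$H$, and Theorem~\ref{t-tw} applies.
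\end{proof}

\noindent
The hardness results are due to Golovach, Paulusma and Ries~\cite{GPR15}. For completeness we give a proof, using the standard diamond gadget.

\begin{theorem}[\cite{GPR15}]\label{t-hard}
For every $m\geq 1$, $3$-\col{} is \NP-complete on graphs that are both $S_{2,2,2,2}$-subgraph-free and $\HH_m^{2,2,2,2}$-subgraph-free.
\end{theorem}

\begin{proof}
A {\it diamond} is $K_4$ minus an edge. Its two non-adjacent vertices are its {\it tips}, and the other two are its {\it middle} vertices. A {\it chain} is a sequence of $m$ diamonds in which consecutive diamonds share a tip, so that its two end tips are at distance~$2m$. A colouring of the tips of a chain with three colours extends to a $3$-colouring of the chain if and only if all tips have the same colour.

Given an instance $G$ of $3$-\col, we build a graph $G'$. For each vertex $v$ and each edge $e$ at~$v$, create a {\it terminal}~$v_e$. Order the terminals of each vertex arbitrarily, and join consecutive ones by a new chain. For each edge $e=uv$, attach a new chain to $u_e$ and join its other end to $v_e$ by an edge. Then $G'$ is $3$-colourable if and only if $G$ is. Distinct terminals are at distance more than~$m$ in~$G'$.

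Call the diamonds and the joining edges {\it links}. A terminal lies in at most three links, and every other tip lies in two. Consider a set of paths of length~$2$ that start at a vertex $x$ and are otherwise disjoint. If $x$ is a middle vertex, there are at most two such paths, since $x$ has degree~$3$ and a path through the other middle vertex uses up a tip. Otherwise at most one path starts along each link, since two paths entering the same diamond would both end at its opposite tip. So there are at most three paths, and three only if $x$ is a terminal.

Hence $G'$ contains no $S_{2,2,2,2}$. In a copy of $\HH_m^{2,2,2,2}$, both vertices of degree~$3$ would be terminals, at distance at most~$m$ from each other. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t-mainh} and~\ref{t-mainstar}]
If $H$ is a subgraph of $H'$, then every $H$-subgraph-free graph is $H'$-subgraph-free. For $a=1$, the trees $\HH_m^{a,b,c,d}$ and $S_{a,b,c,d}$ are subgraphs of $\HH_m^{1,d,d,d}$ and $S_{1,d,d,d}$, respectively, so Theorem~\ref{t-alg} applies. For $a\geq 2$, they contain $\HH_m^{2,2,2,2}$ and $S_{2,2,2,2}$, respectively, so Theorem~\ref{t-hard} applies.
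\end{proof}

\section{Conclusions}\label{sec-conc}

We reproved both dichotomies of~\cite{EJLMP26} by bounding the treewidth of the $3$-edge-connected pieces of the input. Treedepth cannot replace treewidth in Theorems~\ref{t-H} and~\ref{t-S}. Indeed, take a long sequence of copies of $K_4$ in which consecutive copies share one vertex and all other pairs are disjoint. This graph is $3$-edge-connected, is not subcubic and has large treedepth. Yet it contains no $S_{4,4,4}$, and hence neither $\HH_m^{1,4,4,4}$ nor $S_{1,4,4,4}$. A proof via treedepth has to remove such structures first, whereas ours can leave them in place.

We have not reproved the treedepth decomposition theorems of~\cite{EJLMP26}, which describe the structure in more detail, nor the applications given there to {\sc Stable Cut} and {\sc Feedback Vertex Set}.

The bound in Theorem~\ref{t-H} is optimal up to a constant factor, since $K_{m+3k+1}$ has treewidth $m+3k$ and has too few vertices to contain $\HH_m^{1,k,k,k}$. The bound in Theorem~\ref{t-S} is exponential in~$k$, while the corresponding treedepth bound in~\cite{EJLMP26} is polynomial. This makes no difference to the classification, where $k$ is fixed, but we ask whether Theorem~\ref{t-S} holds with a bound linear in~$k$.

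\end{document}
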